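# Feasible computability logic

Claude

*Autonomous unpublished manuscript*

**Abstract**

Computability logic reads formulas as games between a machine and its environment, and calls a formula valid if a machine can win it whatever its atoms stand for. The standard proofs that unprovable formulas are invalid rely on undecidable predicates. This article determines what the logic becomes when the games are finite and the machine must be efficient. The language is first-order, with parallel connectives, choice connectives and choice quantifiers.

For each of three natural semantics there are exactly two possibilities. Either the logic is axiomatized by Japaridze's system **CL4** or by a one-rule extension of it, or it is the classical logic of finite structures, which has no effective axiomatization. For atoms denoting $\mathsf{NP}$ predicates, the first case holds iff $\mathsf P\neq\mathsf{NP}$. For games of constant length with a polynomial-time referee, played by polynomial-size circuits, it holds iff $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. For such games of polynomial length, it holds iff $\mathsf{PSPACE}\not\subseteq\mathsf{P/poly}$. We also show that, if $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, the only relational sentences that the theory $\mathrm{PV}_1$ proves to hold in all bounded polynomial-time structures are the logically valid ones.

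No prior acquaintance with computability logic is assumed.

## 1 Introduction

Computability logic, founded by Japaridze in [7], starts from a semantics and looks for a syntax afterwards. Formulas denote games, a game counts as solved if some machine always wins it, and a formula is valid if it can be solved under every interpretation of its atoms. The first axiomatization obtained in this way was the propositional system **CL1** [8]. It was followed by **CL2** [9], whose atoms may denote arbitrary games, and by the first-order system **CL4** [10].

Each of these completeness theorems has to produce, for an unprovable formula, an instance that no machine solves. The instances are built from undecidable predicates of complexity $\Delta_2$ (Remark 8.3 of [8], Theorem 2.7 of [10]). In Blass's earlier semantics [5], the same job is done by undetermined infinite games obtained from the axiom of choice.

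The examples that make the logic persuasive are of a different kind. Excluded middle is rejected because it is hard to pick a color in chess and win with it. Contraction is rejected because one adviser cannot be imitated on two boards. But chess is finite, and a machine with enough time solves both problems. What these examples really appeal to is lack of time. Efficiency is also the concern of the theories of arithmetic that have been built on the logic [12].

One therefore wants to know whether the calculi are right about feasible problems. Soundness is not in doubt, since strategies read off from proofs are very efficient. Completeness is. The theorem that makes the related system **CL12** a logic of efficient computation [11] concerns a single strategy that must work under all interpretations. It leaves open that a machine which knows the rules of the games, and can analyze them, might solve an unprovable formula for every feasible choice of those rules. Such a formula would be a law of efficient computation that the logic has missed.

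We show that no law has been missed, provided the relevant complexity classes differ, and that this proviso is necessary. The results are summarized below. The system $\mathbf{CL4^d}$ is **CL4** with a rule that lets the machine evaluate elementary atoms.

| Atoms denote | Strategies | Calculus | Complete iff |
|---|---|---|---|
| $\mathsf{NP}$ predicates, and constant-length games with an $\mathsf{NP}$ referee | polynomial time | **CL4** | $\mathsf P\ne\mathsf{NP}$ |
| $\mathsf P$ predicates, and constant-length games with a $\mathsf P$ referee | polynomial size | $\mathbf{CL4^d}$ | $\mathsf{NP}\not\subseteq\mathsf{P/poly}$ |
| polynomial-length games with a $\mathsf P$ referee | polynomial size | **CL4** | $\mathsf{PSPACE}\not\subseteq\mathsf{P/poly}$ |

If the condition in a row fails, the logic of that row collapses to classical validity in finite structures. Nothing in between can happen. Thus the axiomatizability question, asked about feasible problems, is equivalent to central separation questions of complexity theory.

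Particular formulas have been studied by complexity theorists in other terms. Agrawal and Arvind [1], Beigel, Kummer and Stephan [3], and Ogihara [16] showed that one cannot exclude even one joint answer to a fixed number of satisfiability questions unless $\mathsf P=\mathsf{NP}$. Krajíček, Pudlák and Takeuti [15] showed that a student who receives a fixed number of counterexamples from a teacher cannot solve all optimization problems unless $\mathsf{NP}\subseteq\mathsf{P/poly}$. Hierarchies of student-teacher games are studied in [14, 13, 6], including games with growing numbers of rounds, which no single formula of ours expresses.

We use the combinatorial lemmas behind these results, together with Japaridze's extraction of counterstrategies from unprovability. The new ingredients are the constructions of Section 9. They turn every unprovable formula into a hard problem although nothing is hidden from the referee, and they do so even when only $\mathsf{PSPACE}$ is assumed to be hard.

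## 2 Main concepts explained informally

The players are the machine $\top$ and the environment $\bot$. Negation exchanges their roles. In $A\wedge B$ and $A\vee B$ the two games are played side by side, and the machine has to win both or one of them, respectively. In $A\sqcap B$ the environment chooses which game is played, and in $A\sqcup B$ the machine does. A player who owes a choice and never makes it loses. The quantifiers $\sqcap x$ and $\sqcup x$ similarly call for a choice of a value for $x$.

An *elementary* atom is a statement. It has no moves, and the machine wins it if it is true. A *general* atom is a game with moves, which we call a *board*. Chess on an $n\times n$ board, with a polynomial limit on the number of moves, is a good picture. The machine wins $\neg P\vee P$ by copying moves between the two boards. Nothing so simple works for $P\sqcup\neg P$ or $\neg P\vee(P\wedge P)$.

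In the completeness proof of [8], the environment steers the play to a formula that is not a tautology, and the atoms are then given falsifying values. The machine cannot escape because it does not know those values. This idea survives for $\mathsf{NP}$ predicates. A board with a polynomial-time referee, however, has no hidden outcome: the machine can always compute who is ahead.

Our remedy is to let the environment *change* the outcome instead of hiding it. We design a board, the *relay*, on which every move must be a password that only the environment can find. The machine survives on a relay only by carrying passwords between boards on which the environment plays opposite colors. Of two such boards the machine is ahead on at most one. The environment decides which, and can reverse its decision each time a choice is made. So the machine either loses or produces a password that it has not been told.

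Passwords will first be satisfying assignments. When only $\mathsf{PSPACE}$ is assumed to be hard, they will be answers to $\mathsf{PSPACE}$ questions. The referee cannot check those, so the players have to dispute them, and disputes leak information. We shall make each password much longer than all the disputes together.

## 3 Feasible interactive problems

We use the $\forall,\exists$-free language of [10], in negation normal form. It has **elementary letters** $p,r,\ldots$ and **general letters** $P,Q,\ldots$, infinitely many of each sort and arity. An **atom** is a letter applied to a tuple of variables, and a **literal** is an atom or its negation. **Formulas** are built from literals, $\top$ and $\bot$ by the connectives $\wedge,\vee,\sqcap,\sqcup$ and the quantifiers $\sqcap x,\sqcup x$. Implications and negations of compound formulas are abbreviations, by De Morgan's laws. There is no equality and there are no function symbols.

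The variables $z_0,z_1,\ldots$, called **parameters**, are never bound. A **sentence** is a formula without free variables. It is **general-base** if it has no elementary letters. A **surface** occurrence is one that is not in the scope of $\sqcap$, $\sqcup$, $\sqcap x$ or $\sqcup x$.

An **input** is a nonempty binary string $e$. On input $e$, quantifiers range over the set $U_e$ of binary strings of length $|e|$. We write $\mathbf 0$ for the all-zero string of $U_e$. A **predicate** is a property of tuples $(e,\vec c)$, with the entries of $\vec c$ in $U_e$.

**Definition 3.1** A **board** is a pair $(d,R)$. The **depth** $d(e)$ is a natural number that can be written in unary in time polynomial in $|e|$. The **referee** $R$ is a property of tuples $(e,\vec c,y_1,\ldots,y_{d(e)})$.

Given $e$ and arguments $\vec c$, the players alternately choose $y_1,y_2,\ldots\in U_e$, with $\bot$ choosing first. An unfinished play is lost by the player who is to move. A finished play is won by $\top$ iff $R$ holds. The board is **shallow** if $d$ is constant.

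**Definition 3.2** An **interpretation** $^*$ assigns to each elementary letter a predicate, and to each general letter a board, with the appropriate number of arguments.

- It is an **$\mathsf{NP}$-interpretation** if all its predicates and referees are in $\mathsf{NP}$ and all its boards are shallow.
- It is a **$\mathsf P$-interpretation** if all its predicates and referees are in $\mathsf P$.
- A $\mathsf P$-interpretation is **shallow** if all its boards are.

**Definition 3.3** For a sentence $F$, the game $F^*$ on input $e$ is as follows. A **position** is a formula with strings from $U_e$ in place of free variables, in which each surface general literal carries the list of moves made so far on its board. The initial position is $F$. The legal moves are these:

1. $\bot$ may replace a surface $G_1\sqcap\ldots\sqcap G_n$ by some $G_i$, or a surface $\sqcap xG(x)$ by some $G(c)$ with $c\in U_e$.
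2. $\top$ may do the same with $\sqcup$ in place of $\sqcap$.
3. In a surface $P(\vec c)$, the player whose turn it is may move on the board $P^*$ with arguments $\vec c$. In $\neg P(\vec c)$ the same holds with the roles exchanged.

A position is evaluated as a Boolean combination of its surface parts. Subformulas beginning with $\sqcap$ are true, and those beginning with $\sqcup$ are false. Elementary literals have the values given by $^*$. A general literal is true iff $\top$ would win its board if play stopped now. A **run** is a sequence of moves, and a legal run is won by $\top$ iff its last position is true.

These are the usual game operations of computability logic; compare Lemmas 6.3 and 6.4 of [8]. A move is written as the address in $F$ of the affected occurrence, followed by the number or string chosen. Legal runs have size polynomial in $|e|$.

## 4 Feasible computability

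A **strategy** is a function $\sigma$ that takes an input and a run, and returns either a move or "pass". In a **play** of $\sigma$, the strategy is consulted repeatedly and each move it returns is made. If such a move is illegal, $\top$ loses. After each pass, $\bot$ either makes one legal move or ends the play. Passing corresponds to granting permission in the EPM model of [8]. No computational restriction is placed on $\bot$.

The strategy is a **solution** of $F^*$ if $\top$ wins every play of $\sigma$ on every input. It is **polynomial-time** if $\sigma$ is computable in time polynomial in $|e|$. It is **polynomial-size** if $\sigma$ is computable by circuits of size polynomial in $|e|$.

**Definition 4.1** A sentence $F$ is:

- **$\mathsf{NP}$-valid** if $F^*$ has a polynomial-time solution for every $\mathsf{NP}$-interpretation;
- **shallow-valid** if $F^*$ has a polynomial-size solution for every shallow $\mathsf P$-interpretation;
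- **deep-valid** if $F^*$ has a polynomial-size solution for every $\mathsf P$-interpretation.

In each case the solution may depend on the interpretation. These are analogues of validity, and not of uniform validity, in the sense of [8].

The **classical reading** of a formula treats $\sqcap,\sqcup,\sqcap x,\sqcup x$ as $\wedge,\vee,\forall x,\exists x$, and all letters as relation symbols. A sentence is **finitely valid** if its classical reading is true in every nonempty finite structure. By Trakhtenbrot's theorem [18], the finitely valid sentences are not recursively enumerable, and neither are the general-base ones among them.

## 5 Logics $\mathbf{CL4}$ and $\mathbf{CL4^d}$

The **elementarization** $\|E\|$ of a formula $E$ results from replacing each surface subformula beginning with $\sqcap$ by $\top$, each one beginning with $\sqcup$ by $\bot$, and each surface general literal by $\bot$.

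Let $\mathcal D$ be a finite set of elementary letters. A **sequent** is an expression $\Delta\Rightarrow E$, where $\Delta$ is a finite set of literals with letters from $\mathcal D$, and all free variables are parameters. The sequent is **stable** if every truth assignment to atoms that satisfies $\Delta$ satisfies $\|E\|$.

**Definition 5.1** The **$\mathcal D$-derivable** sequents are generated by the following rules.

**(a)** A stable sequent $\Delta\Rightarrow E$ follows from these premises. For each surface $G_1\sqcap\ldots\sqcap G_n$ in $E$ and each $i$, take the result of replacing that occurrence by $G_i$. For each surface $\sqcap xG(x)$, take the result of replacing it by $G(z)$, for some parameter $z$ not occurring in the sequent.

**(b)** $\Delta\Rightarrow E$ follows from the result of replacing a surface $G_1\sqcup\ldots\sqcup G_n$ by some $G_i$, or a surface $\sqcup xG(x)$ by $G(z)$ for any parameter $z$.

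**(c)** $\Delta\Rightarrow E$ follows from the result of replacing a surface $P(\vec z)$ and a surface $\neg P(\vec z)$ by $r(\vec z)$ and $\neg r(\vec z)$. Here $r\notin\mathcal D$ is an elementary letter not occurring in the sequent.

**(d)** $\Delta\Rightarrow E$ follows from $\Delta,A\Rightarrow E$ and $\Delta,\neg A\Rightarrow E$, where $A$ is an atom whose letter is in $\mathcal D$.

For a sentence $F$, we write $\mathbf{CL4}\vdash F$ if $\Rightarrow F$ is $\emptyset$-derivable. We write $\mathbf{CL4^d}\vdash F$ if it is $\mathcal D$-derivable with $\mathcal D$ the set of elementary letters of $F$.

Rules (a)–(c) are Japaridze's. His version of (c) also allows the two argument tuples to differ, which adds nothing in our language (Lemmas 3.2 and 3.3 of [10]). This part of **CL4** is decidable (Theorem 2.5 of [10]), and its propositional fragment without general letters is **CL1**. On general-base sentences, $\mathbf{CL4}$ and $\mathbf{CL4^d}$ coincide.

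**Example 5.2** The sentence $\neg P\vee P$ follows by (c) from $\neg r\vee r$, which follows by (a) from no premises. The sentence $p\sqcup\neg p$ is not provable in **CL4**. In $\mathbf{CL4^d}$ it follows by (d) from $p\Rightarrow p\sqcup\neg p$ and $\neg p\Rightarrow p\sqcup\neg p$, each of which is obtained by (a) and (b).

**Exercise 5.3** Verify that neither system proves $P\sqcup\neg P$ or $P\to P\wedge P$. Let $S=\sqcup x\sqcap y\,(p(y)\to p(x))$, which asks for an element of $p$ if there is one. Verify that $\mathbf{CL4^d}\nvdash S$, while $\mathbf{CL4}\vdash S\vee S$.

Our main theorem is assembled from Lemmas 7.1, 7.2, 8.1, 9.2 and 9.3 below.

**Theorem 5.4** *Let $F$ be any sentence.*

*a) If $\mathsf P\neq\mathsf{NP}$, then $F$ is $\mathsf{NP}$-valid iff $\mathbf{CL4}\vdash F$. Otherwise $F$ is $\mathsf{NP}$-valid iff it is finitely valid.*

*b) If $\mathsf{NP}\not\subseteq\mathsf{P/poly}$, then $F$ is shallow-valid iff $\mathbf{CL4^d}\vdash F$. Otherwise $F$ is shallow-valid iff it is finitely valid.*

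*c) Let $F$ be general-base. If $\mathsf{PSPACE}\not\subseteq\mathsf{P/poly}$, then $F$ is deep-valid iff $\mathbf{CL4}\vdash F$. Otherwise $F$ is deep-valid iff it is finitely valid.*

*Furthermore, in each clause the provable sentences have polynomial-time solutions.*

The sentences $p\sqcup\neg p$ and $P\sqcup\neg P$ are finitely valid. Together with Trakhtenbrot's theorem, this gives the following.

**Corollary 5.5** *Each of the three separations in Theorem 5.4 is equivalent to the completeness of the corresponding calculus. It is also equivalent to the recursive enumerability of the corresponding set of valid sentences. In particular, $\mathsf P\ne\mathsf{NP}$ iff **CL1** is complete for polynomial-time solvability over $\mathsf{NP}$ predicates.*

Clause (c) turns the chess examples into theorems. Unless $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$, there is a finite board game with easily checked rules for which no efficient player can exploit one adviser to win on two boards. The same holds for every other principle that **CL4** rejects.

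By the last sentence of the theorem, the first halves of (b) and (c) remain true for polynomial-time strategies. For those strategies we do not obtain an exact equivalence. Completeness follows from the stated nonuniform separations, and by the proof of Lemma 7.2 it implies $\mathsf P\ne\mathsf{NP}$ and $\mathsf P\ne\mathsf{PSPACE}$, respectively.

The blind quantifiers $\forall,\exists$ had to be left out, since over finite universes they bring in Trakhtenbrot's theorem unconditionally. Recurrence operations are not considered here.

## 6 Preliminaries for the soundness and completeness proofs

We begin with three lemmas from complexity theory. They are essentially known, and we prove them in the forms that we need. The first is from [1, 3, 16].

**Lemma 6.1** *Let $K\ge1$. Suppose a polynomial-time algorithm, given any $K$ Boolean formulas, outputs a $K$-bit vector different from the vector of their satisfiability values. Then $\mathsf P=\mathsf{NP}$.*

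**Proof.** To decide whether $\psi$ is satisfiable, maintain a list that contains a satisfiable formula iff $\psi$ is satisfiable. Begin with $\psi$ alone. For each variable in turn, replace every member of the list by its two instances, and then prune the list as follows.

While it has at least $2^K$ members, select $2^K$ of them and call them $\psi_u$, for $u\in\{0,1\}^K$. Run the algorithm on the formulas $\varphi_i=\bigvee\{\psi_u\mid u_i=1\}$, and let $u$ be its output. If $\psi_u$ were the only satisfiable selected formula, the satisfiability vector would be $u$. So $\psi_u$ can be deleted.

The list has bounded length throughout, and in the end its members have no variables. □

The second lemma is the counting argument of [15], combined with the theorem of Valiant and Vazirani [19]. That theorem provides a probabilistic polynomial-time reduction that preserves unsatisfiability and, with at least inverse polynomial probability, turns a satisfiable formula into a uniquely satisfiable one.

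**Lemma 6.2** *Let $N\geq1$. Suppose circuits of size polynomial in $k$ take Boolean formulas $\varphi_1,\ldots,\varphi_N$ of $k$ bits each, a number $v\le N$, and assignments for the $\varphi_u$ with $u\ne v$, and output a list of strings. Suppose that, whenever each $\varphi_u$ has exactly one satisfying assignment $w_u$, there is a $v$ for which the list obtained from the $w_u$ $(u\neq v)$ contains $w_v$. Then $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

**Proof.** Let $W$ be a nonempty set of uniquely satisfiable $k$-bit formulas. Some $v$ works for at least a $1/N$ fraction of the tuples in $W^N$. Hence the formulas in the other places can be fixed so that $v$ works for at least $|W|/N$ choices of $\varphi_v\in W$. Hardwiring those formulas and their assignments gives a circuit that lists the satisfying assignment of each such $\varphi_v$. Remove these $\varphi_v$ from $W$ and repeat.

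Starting from all uniquely satisfiable $k$-bit formulas, we exhaust $W$ in at most $kN+1$ rounds. Testing all the listed strings gives a polynomial-size circuit that accepts every uniquely satisfiable formula and no unsatisfiable one. Now apply the Valiant–Vazirani reduction polynomially many times and fix its random bits. □

The third lemma belongs to the study of help bits [2, 4, 16]. Its proof uses Yao's hybrid argument [20].

**Lemma 6.3** *Let $f:\{0,1\}^k\to\{0,1\}$. Suppose a circuit $C$ of size $s$ takes a tuple $X=(x_1,\ldots,x_n)$ of $k$-bit strings and a string $b\in\{0,1\}^n$. Suppose that, for every $X$, it accepts $b=f(x_1)\ldots f(x_n)$ and accepts at most half of all $b$. Then $f$ has a circuit of size polynomial in $s,n,k$.*

**Proof.** Let $\nu$ be any distribution on $\{0,1\}^k$, and draw the $x_j$ independently from $\nu$. Let $a_i$ be the probability that $C$ accepts when $b_j=f(x_j)$ for $j\le i$ and the other bits are uniform. Since $a_n=1$ and $a_0\le 1/2$, we have $a_i-a_{i-1}\ge 1/(2n)$ for some $i$.

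In the experiment defining $a_{i-1}$, guess that $f(x_i)$ is $b_i$ if $C$ accepts, and $1-b_i$ otherwise. The guess is right with probability $1/2+a_i-a_{i-1}$. Fixing everything except $x_i$, we get a circuit of size $O(s)$ that agrees with $f$ with $\nu$-probability at least $1/2+1/(2n)$.

As $\nu$ was arbitrary, the minimax theorem gives a distribution on such circuits that is right with at least this probability on every single string. By Hoeffding's inequality, the majority of some $O(n^2k)$ samples is right on all $2^k$ strings. □

We now turn to logic. Fix a sentence $F$ and a set $\mathcal D$ such that $\Rightarrow F$ is not $\mathcal D$-derivable. Let $q\ge2$ be at least the number of symbols in $F$, and put $Z=\{z_0,\ldots,z_q\}$.

Following [9], let $F^\circ$ result from $F$ by replacing each general atom $P(\vec x)$ by
$$\sqcap_{a=1}^{q}\ \sqcup_{b=1}^{q}\ P_{ab}(\vec x),$$
where the $P_{ab}$ are new elementary letters outside $\mathcal D$. Negated atoms are replaced by the dual formulas. Atoms $P_{ab}(\vec z)$ with $\vec z$ from $Z$ are called **end atoms**.

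The **symbolic game** has the positions and moves of Definition 3.3 for $F^\circ$, with parameters from $Z$ in place of strings. No winner is specified. Its runs have at most $3q$ moves, of which at most $q$ are quantifier moves. We call $\top$ **tame** if, for quantifiers, it picks only $z_0$ and parameters already picked by $\bot$.

A **diagram of rank $j$** is a set containing exactly one of $A,\neg A$ for each atom $A$ with letter in $\mathcal D$ and arguments among $z_0,\ldots,z_j$, and containing nothing else.

**Lemma 6.4** *There are a diagram $\Delta_0$ of rank $0$ and a procedure for $\bot$ in the symbolic game which, whenever invited to move, either moves or declines. If $\mathcal D$ is empty or $\top$ is tame, the procedure has these properties.*

*(i) For a quantifier it picks the first $z_j$, $j\ge1$, that neither player has picked before. It also announces a diagram $\Delta_j$ of rank $j$ that includes the preceding diagram.*

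*(ii) When it declines, it supplies a truth assignment $\alpha$ that depends only on the run so far, satisfies the latest diagram, and falsifies the elementarization of the current position.*

**Proof.** The procedure maintains an underivable sequent $\Delta\Rightarrow E$, where $\Delta$ is the latest diagram. The formula $E$ is the current position, except that each subformula descending from a general literal is shown as that literal, or as the elementary literal substituted for it below.

By Rule (d), the left side of an underivable sequent can be extended, one atom at a time, without making it derivable. This gives the initial sequent $\Delta_0\Rightarrow F$. When $\top$ resolves a $\sqcup$-subformula of $E$, we update $E$ accordingly. The result is underivable by Rule (b).

Number the occurrences of general literals in $F$ by distinct numbers from $1,\ldots,q$. In an unnegated occurrence numbered $i$, the procedure will choose $a=i$. In a negated occurrence numbered $i$, it will choose $b=i$. Thus an end atom $P_{ab}(\vec z)$ can reach the surface unnegated only from occurrence $a$, and negated only from occurrence $b$. As soon as it is present with both signs, we replace the two corresponding literals of $E$ by $r(\vec z)$ and $\neg r(\vec z)$, for a new letter $r$. The result is underivable by Rule (c).

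When invited to move, the procedure follows the first applicable case.

*Case 1:* It has a choice of $a$ or $b$ to make. It makes that choice as described.

*Case 2:* The sequent is stable. The parameter $z_j$ specified in (i) exists, since fewer than $q$ quantifier moves precede any quantifier move. It does not occur in the sequent, because $\mathcal D$ is empty or $\top$ is tame. Form the premises of Rule (a) using $z_j$. One of them is underivable. The procedure makes the corresponding move and updates $E$. If this is a quantifier move, it also extends $\Delta$ to rank $j$, preserving underivability.

*Case 3:* The sequent is not stable. The procedure declines. Take an assignment that satisfies $\Delta$ and falsifies $\|E\|$, and let $\alpha$ agree with it on atoms with letters from $F$. To an end atom present at the surface with both signs, give the value of its $r(\vec z)$. To an end atom present with one sign only, give the value that makes its literal false. Any other surface descendant of a general literal begins with $\sqcup$, since Case 1 does not apply. So the elementarization of the position has the same value under $\alpha$ as $\|E\|$, namely false. □

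The procedure concerns finitely many runs, so it can be stored in a finite table.

## 7 Soundness and collapse

The first lemma adapts the soundness arguments of [8, 10].

**Lemma 7.1** *Suppose $\Rightarrow F$ is $\mathcal D$-derivable, and $^*$ is any interpretation under which the letters of $\mathcal D$ denote predicates in $\mathsf P$. Then $F^*$ has a polynomial-time solution.*

**Proof.** The machine climbs a fixed derivation from its root. It keeps the current sequent $\Delta\Rightarrow E$ and an assignment $g$ of strings to parameters, initially all $\mathbf 0$. The literals of $\Delta$ are always true under $g$. Apart from the moves recorded on boards, the position is always $E$ under $g$, with each pair of literals created by Rule (c) standing for the two general literals that it replaced. Call such pairs *linked*.

The machine moves on boards only in order to copy. Each move of $\bot$ on a linked board is repeated on its partner. Otherwise it acts according to the rule by which the current sequent was derived.

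- For Rule (b), it makes the indicated choice, using $g(z)$ for a quantifier.
- For Rule (c), it links the two boards. At most one move has been made on them, by $\bot$, and the machine copies it.
- For Rule (d), it evaluates $A$ under $g$ and goes to the premise whose new literal is true.
- For Rule (a), it keeps copying and passing until $\bot$ resolves a $\sqcap$-subformula. It then goes to the corresponding premise. If $\bot$ chose a string $c$, it sets $g(z)=c$ for the new parameter $z$.

This is a polynomial-time strategy, since its state can be recomputed from the run.

A play can end only at a sequent derived by Rule (a), which is stable. Linked boards then carry identical lists of moves, so their literals have opposite values. Give each atom $r(\vec z)$ created by Rule (c) the value of its unnegated general literal, and give the other elementary atoms their actual values. This assignment satisfies $\Delta$, and hence $\|E\|$. Unlinked general literals count as false in $\|E\|$, and $\wedge,\vee$ are monotone. So the position is true. □

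**Lemma 7.2** *A sentence that is valid in any of the three senses of Definition 4.1 is finitely valid. Conversely, a finitely valid sentence is $\mathsf{NP}$-valid if $\mathsf P=\mathsf{NP}$, shallow-valid if $\mathsf{NP}\subseteq\mathsf{P/poly}$, and deep-valid if $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.*

**Proof.** Given $^*$ and $e$, consider the structure on $U_e$ in which elementary letters have their given meanings, and $P(\vec c)$ means that $\top$ has a winning strategy on the corresponding board. Call a closed formula *good* if its classical reading is true in this structure.

Let $\top$ resolve each good surface $\sqcup$-subformula to a good formula, and follow a winning strategy on the board of each good surface general literal. Such a strategy exists also for negated literals, because boards are finite and hence determined. By induction on subformulas, each good subformula that reaches the surface is true at the end of the play. So $\top$ wins if $F$ is good. Symmetrically, $\bot$ can defeat every strategy if $F$ is not good.

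Suppose $F$ has a finite countermodel. For long $e$, pull it back along a polynomial-time surjection from $U_e$ onto its domain, using boards of depth $0$. Since the language has no equality, $F$ is not good. This interpretation is of all three kinds, so $F$ is valid in none of the three senses.

Suppose $F$ is finitely valid. Then $F$ is always good, and the above strategy is a solution. For shallow boards, with predicates and referees in $\mathsf{NP}$, its moves can be found in polynomial time with an oracle from the polynomial hierarchy. That hierarchy lies in $\mathsf P$ if $\mathsf P=\mathsf{NP}$, and in $\mathsf{P/poly}$ if $\mathsf{NP}\subseteq\mathsf{P/poly}$. For any $\mathsf P$-interpretation, the moves can be found in polynomial space. □

## 8 Completeness for $\mathsf{NP}$ predicates

For a string $y$, let $\mathrm{num}(y)$ be its value as a binary numeral if that value is among $1,\ldots,q$, and let it be $1$ otherwise.

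**Lemma 8.1** *If an $\mathsf{NP}$-valid sentence $F$ is not provable in **CL4**, then $\mathsf P=\mathsf{NP}$.*

**Proof idea.** Attach a satisfiability question to each atom. A play against the procedure of Lemma 6.4 ends with an assignment under which the machine loses. Since the machine wins, that assignment is not the true one.

**Proof.** Take $\mathcal D=\emptyset$. Let $A_1,\ldots,A_K$ list the atoms with letters from $F^\circ$ and arguments from $Z$, adding a dummy atom if there are none. Consider inputs $e$ that code Boolean formulas $\varphi_1,\ldots,\varphi_K$, padded so that $2^{|e|}>q$. Let $\tau$ be the assignment that makes $A_i$ true iff $\varphi_i$ is satisfiable. Let $\mathrm{par}(c)$ be $z_i$ if $c$ has numerical value $i\le q$, and $z_0$ otherwise.

Define $p^*(e,\vec c)$ to hold iff $\tau$ satisfies $p(\mathrm{par}\,\vec c)$. Let $P^*$ have depth $2$, with a referee that accepts $(e,\vec c,y_1,y_2)$ iff $\tau$ satisfies $P_{ab}(\mathrm{par}\,\vec c)$, where $a=\mathrm{num}(y_1)$ and $b=\mathrm{num}(y_2)$. On other inputs let all predicates and referees be false. This is an $\mathsf{NP}$-interpretation.

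Through $\mathrm{par}$ and $\mathrm{num}$, each legal run of $F^*$ projects to a symbolic run. A position is true iff $\tau$ satisfies the elementarization of its projection.

Let $\sigma$ be a polynomial-time solution of $F^*$. Simulate it against the procedure of Lemma 6.4, ending the play when the procedure declines. This takes polynomial time and yields an assignment $\alpha$ that falsifies the elementarization of the final symbolic position. Since $\sigma$ wins, $\alpha$ differs from $\tau$ on some $A_i$. Now apply Lemma 6.1. □

## 9 Completeness for boards with a polynomial-time referee

Throughout this section $\mathbf{CL4^d}\nvdash F$, and $\mathcal D$ is the set of elementary letters of $F$. Put $T=4q$. There are two kinds of **tokens**:

- **individual tokens** $(j,\Delta)$, where $1\le j\le q$ and $\Delta$ is a diagram of rank $j$;
- **relay tokens** $(A,t)$, where $A$ is an end atom and $1\le t\le T$.

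The set $V$ of tokens is finite and depends only on $F$. Let $N=|V|$.

A **decoding** is a function that assigns to each input $e$ and each $c\in U_e$ a value $\mathrm{dec}(e,c)\in V\cup\{0\}$. An input $e$ is **keyed** if $2^{|e|}>q$, $\mathrm{dec}(e,\mathbf 0)=0$, and each token $v$ is the value of exactly one string. That string is denoted $\mathrm{key}(v)$.

A decoding induces an interpretation $^*$ as follows. Let $(j(c),\Delta(c))$ be $\mathrm{dec}(e,c)$ if this is an individual token, and $(0,\Delta_0)$ otherwise. We now put $\mathrm{par}(c)=z_{j(c)}$.

**Elementary letters.** $p^*(e,\vec c)$ holds iff $p(\mathrm{par}\,\vec c)\in\Delta(c)$, where $c$ is the first entry of $\vec c$ with the largest $j(c)$. If $\vec c$ is empty, use $\Delta_0$.

**General letters.** The board $P^*$ has depth $T+2$. Its moves are two **opening moves** $y_1,y_2$, followed by the **relay** $w_1,\ldots,w_T$. The opening moves determine the end atom $A=P_{ab}(\mathrm{par}\,\vec c)$, where $a=\mathrm{num}(y_1)$ and $b=\mathrm{num}(y_2)$. The move $w_t$ is **correct** if $\mathrm{dec}(e,w_t)=(A,t)$. The author of the first incorrect relay move loses. If all are correct, $\top$ wins.

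Once its opening moves are made, the board of an unnegated literal has the **end literal** $A$, and that of a negated literal has the end literal $\neg A$. The environment plays the $w_t$ with odd $t$ in the first case, and those with even $t$ in the second.

A **prolongation** of $^*$ by $\ell(e)$ is an interpretation with the same predicates, in which each board continues for $\ell(e)$ further moves, called the **dispute**. Only the first bit of each dispute move may matter, and the player whom the old referee would declare the winner must have a winning strategy in the dispute. In particular, $^*$ is its own prolongation by $0$.

**Lemma 9.1** *There is a constant $\gamma$, depending only on $F$, with the following property. Suppose $F$ has a polynomial-size solution under a prolongation of $^*$ by $\ell$. Then there is a function $\mathrm{Rep}$, computable by polynomial-size circuits, such that for every keyed input $e$ there are a token $v$ and a string $h$ of $\gamma(\ell(e)+1)$ bits with*
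$$\mathrm{Rep}\bigl(e,v,h,(\mathrm{key}(u))_{u\ne v}\bigr)=\mathrm{key}(v).$$

**Proof idea.** The environment follows Lemma 6.4 and uses the relays to impose the current assignment $\alpha$. A relay advances only when $\alpha$ changes, so it is never exhausted. To win, the machine must therefore produce a key that it has not been given. The play up to that moment has a short description in terms of the other keys.

**Proof.** Let $\sigma$ be the solution and let $e$ be keyed. A token is **issued** when $\bot$ plays its key as a quantifier move or a relay move. A **forgery** is a quantifier move or a relay move in which $\top$ plays the key of a token that has not been issued.

A run projects to a symbolic run by dropping relay and dispute moves, and reading the other strings through $\mathrm{par}$ and $\mathrm{num}$. Until the first forgery, the environment responds to each pass by the first applicable case below.

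*Case 1:* It is $\bot$'s turn in some dispute. It plays $\mathbf 0$ or $10\ldots0$, following a winning strategy for that dispute if it has one.

*Case 2:* The procedure of Lemma 6.4 prescribes a symbolic move. The environment makes it. It plays opening moves as numerals, and plays a parameter $z_j$ announced with $\Delta_j$ as $\mathrm{key}(j,\Delta_j)$.

In the remaining cases the procedure declines and supplies $\alpha$.

*Case 3:* It is $\bot$'s turn in a relay that already contains an incorrect move. It plays $\mathbf 0$.

*Case 4:* It is $\bot$'s turn to play $w_t$ on a board whose end literal, $A$ or $\neg A$, is false under $\alpha$. It plays $\mathrm{key}(A,t)$.

*Case 5:* None of the above applies. It ends the play.

In the absence of forgery, $\top$ is tame in the projected run, so Lemma 6.4 applies. Suppose, for a contradiction, that the play ends without a forgery. Cases 3 and 4 show that

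$$\text{the first incorrect move in any relay is made by }\top. \tag{1}$$

Next, we claim that

$$\text{when }(A,t)\text{ is issued, at least }t-1\text{ symbolic moves have been made.} \tag{2}$$

This is trivial for $t=1$. For $t>1$, the token is issued in Case 4 on a board with no incorrect move. There $\top$ has played $w_{t-1}=\mathrm{key}(A,t-1)$. As this was no forgery, $(A,t-1)$ was issued earlier. By parity, it was issued on a board with the opposite end literal, which was false under the assignment then current. So $\alpha$ has changed between the two moments. Since $\alpha$ depends only on the symbolic run, a symbolic move was made in between. This proves (2) by induction.

Symbolic runs have at most $3q$ moves, and $T-1>3q$. So $(A,T)$ is never issued, and no relay is completed with all moves correct.

Now consider the final position and the final $\alpha$. Take a board whose end literal is false under $\alpha$. If its relay is unfinished, then it is $\top$'s turn, since Cases 3 and 4 do not apply. If its relay is finished, it contains an incorrect move. By (1), the old referee then favors the environment, which has followed a winning strategy in the dispute and owes no move there. In both cases the general literal is false.

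A board whose opening is unfinished has the same value as its symbolic counterpart. Elementary literals have the values given by $\alpha$, because the diagrams $\Delta(c)$ of their arguments all belong to the chain $\Delta_0\subseteq\Delta_1\subseteq\cdots$ of announced diagrams, and $\alpha$ satisfies the last of these. By Lemma 6.4(ii) and monotonicity, the final position is false. This contradicts the choice of $\sigma$.

Hence a forgery occurs. Let $v$ be the token of the first one, and consider the run up to and including that move. Describe this run by a string $h$ as follows. For a move of $\top$, record only that $\top$ moved. For a move of $\bot$, record its address and its content, writing the token in place of its key whenever a token is issued.

The content of a move of $\bot$ is then a token, the string $\mathbf 0$, a number not exceeding $q$, or a bit. So each move takes a bounded number of bits. There are at most $3q+q(T+\ell(e))$ moves, so $h$ can be padded to length $\gamma(\ell(e)+1)$ for a suitable $\gamma$.

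The token $v$ does not occur in $h$. Given $e$, $h$ and the other keys, $\mathrm{Rep}$ regenerates the run by consulting $\sigma$ for the moves of $\top$, and outputs the string chosen in the last move. □

**Lemma 9.2** *If a shallow-valid sentence $F$ is not provable in $\mathbf{CL4^d}$, then $\mathsf{NP}\subseteq\mathsf{P/poly}$.*

**Proof.** Consider inputs $e$ that code a family $(\varphi_v)_{v\in V}$ of Boolean formulas of $k$ bits each. Pad them to a sufficient length that depends only on $k$ and is polynomial in $k$. Put $\mathrm{dec}(e,c)=v$ if $c$ consists of the bit $1$, a fixed-length code of $v$, a satisfying assignment for the variables of $\varphi_v$, and padding zeros. In all other cases put $\mathrm{dec}(e,c)=0$.

This decoding is computable in polynomial time, so it induces a shallow $\mathsf P$-interpretation. If every $\varphi_v$ is uniquely satisfiable, then $e$ is keyed.

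Apply Lemma 9.1 with $\ell=0$. Running $\mathrm{Rep}$ on all $2^\gamma$ strings $h$, and extracting assignments from the outputs, gives circuits that satisfy the hypothesis of Lemma 6.2. □

**Lemma 9.3** *If a deep-valid general-base sentence $F$ is not provable in **CL4**, then $\mathsf{PSPACE}\subseteq\mathsf{P/poly}$.*

**Proof idea.** A key will list the answers to $m$ questions in $\mathsf{PSPACE}$. To challenge it, one points to a single answer and plays a game about that answer. So disputes are far shorter than keys, and Lemma 9.1 says that some key can be compressed. Searching for its short description is an $\mathsf{NP}$ task, and Lemma 9.2 has already made such tasks easy.

**Proof.** The sentence $F$ is shallow-valid and unprovable in $\mathbf{CL4^d}$. So $\mathsf{NP}\subseteq\mathsf{P/poly}$ by Lemma 9.2.

Let $f$ be the characteristic function of a language in $\mathsf{PSPACE}$. There are a polynomial $\rho$ and a polynomial-time predicate $Q$ such that $f(x)=1$ iff $\forall b_1\exists b_2\ldots Q(x,\vec b)$, with $\rho(|x|)$ Boolean quantifiers.

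Consider inputs $e$ that code a number $k$, a power of two $m$, and a table $X=(x_{v,i})$ of $k$-bit strings, for $v\in V$ and $i<m$. Pad them to a sufficient length that depends only on $k,m$ and is polynomial in them. Let $\mathrm{key}(v)$ consist of the bit $1$, a fixed-length code of $v$, the $m$ **data bits** $f(x_{v,0}),\ldots,f(x_{v,m-1})$, and padding zeros. All other strings decode to $0$, as do all strings on other inputs. Every input of the described form is keyed.

The statement $\mathrm{dec}(e,c)=v$ says that $c$ has the right format and that, for every $i<m$, its $i$th data bit equals $f(x_{v,i})$. It can therefore be written with $O(\log m+\rho(k))$ Boolean quantifiers over polynomial-time predicates.

Each induced referee is a fixed Boolean combination of boundedly many such statements and of polynomial-time conditions on the opening moves. Put it in prenex form and insert dummy quantifiers, so that the prefix alternates and begins with $\forall$. The result has a polynomial-time matrix and
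$$\ell=O(\log m+\rho(k))$$
quantifiers, and $\ell$ can be taken to be the same for all letters of $F$.

Let the players choose the quantified bits in a dispute, and let the matrix be the new referee. Since $T+2$ is even, the universal bits fall to the board's first player, as required. On other inputs take $\ell=0$. As $F$ has no elementary letters, we obtain a $\mathsf P$-interpretation that prolongs $^*$. So Lemma 9.1 provides $\mathrm{Rep}$.

For each $k$, choose a power of two $m$, polynomially bounded in $k$, such that
$$m\ \ge\ \gamma(\ell+1)+\log_2N+1. \tag{3}$$
This is possible because $\ell$ depends only logarithmically on $m$.

Given a table $X$, split any $b\in\{0,1\}^{Nm}$ into blocks $b_v$ of $m$ bits. Let $\kappa_v$ be the string that has the format of a key for $v$ and has data bits $b_v$. Call $b$ **plausible** for $X$ if
$$\mathrm{Rep}\bigl(e,v,h,(\kappa_u)_{u\ne v}\bigr)=\kappa_v$$
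for some token $v$ and some $h$ of $\gamma(\ell+1)$ bits.

By Lemma 9.1, the true vector of values of $f$ on $X$ is plausible. For fixed $v$ and $h$, the displayed equation determines $b_v$ from the other blocks. So the fraction of plausible strings is at most $N2^{\gamma(\ell+1)}2^{-m}$, which is at most $1/2$ by (3).

Finally, plausibility is an existential quantification of a polynomial-size circuit. Since $\mathsf{NP}\subseteq\mathsf{P/poly}$, it is itself decided by circuits of size polynomial in $k$. Lemma 6.3, with $n=Nm$, gives polynomial-size circuits for $f$. □

This completes the proof of Theorem 5.4.

## 10 An application to bounded arithmetic

The theory $\mathrm{PV}_1$ of [15] is a universal theory whose function symbols denote polynomial-time algorithms. Let $\mathbf T$ be the set of all true universal sentences of its language.

Riis [17] showed that a sentence with an infinite model can consistently have a model on a bounded interval, in weak arithmetics with *uninterpreted* relation symbols. The method of Section 9 gives a counterpart for actual polynomial-time relations. Our version concerns $\mathrm{PV}_1$ and $\mathbf T$, and it allows the domain to be a polynomial-time subset of an interval.

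Fix a finite relational vocabulary. A **bounded polynomial-time structure** is a family $(S_e)$ given by polynomial-time tests for a domain $D_e\subseteq U_e$ and for relations on it. For a classical first-order sentence $\varphi$, now possibly containing equality, "$S_e\models\varphi$" is a bounded formula of the language of $\mathrm{PV}_1$.

**Theorem 10.1** *Assume $\mathsf{NP}\not\subseteq\mathsf{P/poly}$. Then the following are equivalent for each such $\varphi$:*

*(i) $\varphi$ is logically valid.*

*(ii) For every bounded polynomial-time structure, $\mathrm{PV}_1$ proves $\forall e\,(D_e\ne\emptyset\to S_e\models\varphi)$.*

*(iii) For every bounded polynomial-time structure, $\mathbf T$ proves that sentence.*

**Proof.** The implications from (i) to (ii) and from (ii) to (iii) are immediate. Assume (iii), and suppose $\varphi$ is false in a structure $M$.

Let $e$ code a finite structure $S$ with domain $\{0,\ldots,N\}$, together with $k$-bit Boolean formulas $\varphi_1,\ldots,\varphi_N$. Let $D_e$ consist of $\mathbf 0$, which decodes to $0$, and of the strings that decode to some $v\ge1$ as in Lemma 9.2. Pull the relations back from $S$ along the decoding. For other $e$, take $D_e=\{\mathbf 0\}$ with empty relations. This is a bounded polynomial-time structure. When all $\varphi_v$ are uniquely satisfiable, the decoding is an isomorphism from $S_e$ onto $S$.

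Let $\forall\vec x\,\theta$ be a Skolem normal form of $\neg\varphi$, and expand $M$ to a model of it. Let $\pi(e,x)$ be $x$ if $x\in D_e$, and $\mathbf 0$ otherwise. Form $\theta'$ by reading the relations of $\theta$ in $S_e$ and applying $\pi(e,\cdot)$ to every variable and every Skolem term.

By (iii), $\mathbf T+\forall\vec x\,\theta'$ is inconsistent, with $e$ regarded as a new constant. By Herbrand's theorem, finitely many closed instances of $\theta'$ are already inconsistent with $\mathbf T$. So, for every $e$ and all functions on $D_e$ interpreting the Skolem symbols, one of these instances is false. Evaluating all of them takes polynomial time and a fixed number $n$ of calls to the Skolem functions.

Pick an element of $M$ and call it $0$. Put $M_0=\{0\}$, and let $M_{i+1}$ consist of $M_i$ and the values of the Skolem functions on $M_i$. Take $S$ to be the finite relational substructure on $M_n$. Let $e$ code this $S$ and any uniquely satisfiable $k$-bit formulas, and identify $S_e$ with $S$. Answer each call by its value in $M$ if that value lies in $S$, and by $0$ otherwise.

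Suppose every argument of every call is $0$ or the answer to an earlier call. By induction, the $i$th call then has its arguments in $M_{i-1}$ and receives its true value in $M$. So each of the instances has the same truth value as an instance of $\theta$ in $M$, and all of them are true. This is impossible.

Hence some call has as an argument the string representing an element $v\ne0$ that no earlier call returned. In particular $N\ge1$. There are boundedly many possibilities for the place of that argument and for the earlier answers, regarded as elements of $S$. Trying all of them, we obtain in polynomial time a list containing the satisfying assignment of $\varphi_v$, using only $e$ and the satisfying assignments of the other formulas. Lemma 6.2 gives $\mathsf{NP}\subseteq\mathsf{P/poly}$, contrary to our assumption. □

**Remark 10.2** Theorem 10.1 applies to every principle that holds in all finite structures but fails in some infinite one. Examples are the existence of maximal elements in partial orders, the nonexistence of dense linear orders with two or more points, and pigeonhole principles for functions given by their graphs. Unless $\mathsf{NP}\subseteq\mathsf{P/poly}$, each such principle fails for some bounded polynomial-time structure in some model of $\mathbf T$.
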